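\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\nn}{\mathfrak n}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Cen}{\mathcal C}
\newcommand{\smat}{\mathfrak S}
\newcommand{\Gf}{\varGamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
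\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\PSL}{PSL}
\renewcommand{\Re}{\operatorname{Re}}

\title[Selberg zeta-functions of lattices with torsion]{The Selberg Zeta-Function of a Rank-One Lattice with Torsion Has No Ramification Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every lattice in the isometry group of a rank-one symmetric space of noncompact type, we prove that the Selberg zeta-function is meromorphic on $\CC$. The twist may be any finite-dimensional representation with non-expanding cusp monodromy, in particular any unitary one. For real hyperbolic orbifolds of all dimensions with unitary twists, we also find the divisor and the functional equation. For cofinite Kleinian groups this proves a conjecture of Friedman with the optimal exponent $N=1$. It also shows that the ramification points reported for $\PSL(2,\ZZ[e^{2\pi i/3}])$ do not exist.
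\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Selberg zeta-function is known to be meromorphic for cofinite Fuchsian groups with unitary twists \cite{Hejhal,Venkov} and for compact locally symmetric manifolds of rank one \cite{Fried,BO}. Manifolds with cusps were treated by Gangolli and Warner \cite{GW}, who allow an integer power of the zeta-function, by Gon and Park \cite{GP}, and by Pfaff \cite{Pfaff}. These authors assume that the cusp stabilizers are unipotent. Torsion is allowed by Fedosova \cite{Fedosova} for compact odd-dimensional hyperbolic orbifolds, and by Doll and Pohl \cite{DP} for surfaces of infinite area.

Above dimension two, much less is known when torsion and cusps occur together. Building on \cite{EGM}, Friedman \cite{F1,F2} studied $Z(s,\Gamma,\chi)$ for a cofinite Kleinian group $\Gamma$ with one cusp and a unitary representation $\chi$. His results depend on the index of the translation lattice in the cusp stabilizer. For index $1$ or $2$, the function $Z$ is meromorphic. For index $3$, a power $Z^N$ with $N\le6$ is meromorphic. For index $4$ he states this with no bound on $N$, and for index $6$ he conjectures it. He also concludes that $Z$ itself is not meromorphic for $\PSL(2,\ZZ[e^{2\pi i/3}])$. This example is quoted in \cite{Fedosova} as an obstruction to a general theorem.

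We show that there is no obstruction. Let $\HH$ be a real, complex, quaternionic or octonionic hyperbolic space, let $G$ be its full isometry group, and let $M$ be the pointwise stabilizer of a geodesic. Let $\Gamma<G$ be any lattice and put $X=\Gamma\backslash\HH$. We call a finite-dimensional representation $(\chi,V)$ of $\Gamma$ \emph{non-expanding} if all eigenvalues of $\chi(\gamma)$ have modulus one whenever $\gamma$ is parabolic. Unitary representations are non-expanding. For Fuchsian groups, Fedosova and Pohl \cite{FP} showed that this condition characterizes convergence of the Euler product.

The function $Z(s,\Gamma,\chi,\sigma)$, where $\sigma$ is a representation of $M$, is defined in \S\ref{secDef}. We omit $\sigma$ when it is trivial.

\begin{mainthm}\label{thmA}
For every lattice $\Gamma<G$, every non-expanding $\chi$, and every finite-dimensional unitary representation $\sigma$ of $M$, the function $Z(s,\Gamma,\chi,\sigma)$ continues meromorphically to $\CC$.
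\end{mainthm}

The proof does not compute the topological residues. We first continue $Z(s,\Gamma,\chi)$ to a region that does not depend on $\chi$. The characteristic equation of a loxodromic element then expresses $Z(s,\Gamma,\chi)$ through other twists at points further to the right. These other twists are not unitary, even if $\chi$ is.

For real hyperbolic space $\HH^{n+1}$ and unitary $\chi$ we obtain the divisor. Let $\Gamma_\alpha$ run over the stabilizers of inequivalent cusps, and put $k=\sum_\alpha\dim V^{\Gamma_\alpha}$. Let $\smat(s)$ be the $k\times k$ scattering matrix, and $\phi=\det\smat$. Write $\mult(s)$ for the multiplicity of $n^2/4-s^2$ as an $L^2$-eigenvalue of the Laplacian. Let $F_j$ be the representation of $G$ on the homogeneous harmonic polynomials of degree $j$ on $\RR^{n+1,1}$. Let $X_0$ be $X$ with its cusps cut off along a cross-section $S$, and define the integers
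\[
e_j=\sum_i(-1)^i\dim H^i(X_0,S;V\otimes F_j),\qquad j\ge0 .
\]
Here cohomology is computed from $\Gamma$-equivariant cochains on the preimage of $X_0$ in $\HH$. Let $\mathcal G(s)$ be the quotient of canonical products that has order $e_j$ at $s=-n/2-j$ and no other zeros or poles. Euler's gamma function is written $\Gf$.

\begin{mainthm}\label{thmB}
Let $\HH=\HH^{n+1}$ with $n\ge1$, and let $\chi$ be unitary. Then
\[
Z(s,\Gamma,\chi)=e^{q(s)}\,\Gf(s)^k\,\mathcal G(s)^{-1}D(s),
\]
where $q$ is a polynomial and $D$ is entire. Moreover $D(-s)=(-1)^k\phi(s)D(s)$, and
\begin{equation}\label{eqOrd}
\ord_sD=\begin{cases}
\mult(s),&\Re s\ge0,\ s\ne0,\\
2\mult(0)+\frac12\bigl(k+\tr\smat(0)\bigr),&s=0,\\
\mult(s)-\ord_s\phi,&\Re s<0.
\end{cases}
\end{equation}
\end{mainthm}

For manifolds, Euler characteristics enter the divisor in a similar way in \cite{BO,PP}.

Now let $\Gamma<\PSL(2,\CC)$. After a M\"obius change of coordinate, each $\gamma\in\Gamma_\alpha$ acts by $z\mapsto\varepsilon_\alpha(\gamma)z+b$. The character $\varepsilon_\alpha$ has order $m_\alpha\in\{1,2,3,4,6\}$, which is the index mentioned above. Put
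\[
k_{\alpha j}=\dim\{v\in V:\chi(\gamma)v=\varepsilon_\alpha(\gamma)^jv\ \text{ for all }\gamma\in\Gamma_\alpha\}.
\]

\begin{mainthm}\label{thmC}
Let $\Gamma$ be a cofinite Kleinian group with any number of cusps, and let $\chi$ be unitary. There is a constant $c$ such that
\[
\Xi(s)=Z(s,\Gamma,\chi)\exp\Bigl(-\frac{\vol(X)\dim V}{6\pi}s^3-cs\Bigr)
\prod_\alpha\prod_{j=0}^{m_\alpha-1}\Gf\Bigl(\frac{s+j}{m_\alpha}\Bigr)^{-k_{\alpha j}}
\]
is entire, has the divisor \eqref{eqOrd}, and satisfies $\Xi(-s)=(-1)^k\phi(s)\Xi(s)$.
\end{mainthm}

\begin{cor*}
For $\Gamma=\PSL(2,\ZZ[e^{2\pi i/3}])$, the function $Z(s,\Gamma,1)/\Gf(s/3)$ is entire.
\end{cor*}

Remark \ref{remSign} traces the disagreement with \cite{F1,F2} to one sign. We do not evaluate $q$ or $c$, and we determine the divisor only in the setting of Theorem \ref{thmB}.

\section{Prerequisite Material}

\subsection{Rank-one spaces}
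Put $d=n+1=\dim\HH$, and normalize the largest sectional curvature to be $-1$. Fix $o\in\HH$, and let $NAM$ be the stabilizer of a boundary point, where $A=\{a_r\}$ and $M$ fixes the geodesic $Ao$ pointwise. The Lie algebra of $N$ is $\nn=\nn_1\oplus\nn_2$, with $\Ad(a_r)=e^{jr}$ on $\nn_j$. Let $\bar\nn$ be the opposite algebra, and put $2\rho=\dim\nn_1+2\dim\nn_2$.

In the coordinates $(\nu,r)\mapsto\nu a_ro$, the metric is $dr^2+e^{-2r}g_1+e^{-4r}g_2$, where $g_j$ is left-invariant and comes from $\nn_j$. The volume form is $e^{-2\rho r}d\nu\,dr$. For $P=\Delta-\rho^2$ we have
\begin{equation}\label{eqP}
e^{-\rho r}Pe^{\rho r}=-\partial_r^2+e^{2r}L_1+e^{4r}L_2 .
\end{equation}
Here $-L_j$ is the sum of the squares of an orthonormal basis of $\nn_j$. The $L_j$ are nonnegative and $NM$-invariant. They commute, because $\nn_2$ is central, and $L_1+L_2$ is the Laplacian of $N$.

Fix an integer $m>d$, large in terms of $d$ only. Throughout,
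\[
\lambda=s^2,\qquad \vartheta=\frac{(-\partial_\lambda)^{m-1}}{(m-1)!}.
\]
The heat kernel of $P$ satisfies $0<p_t\le Ct^{-d/2}e^{Ct-\dist^2/5t}$ \cite{LY}. Hence, for large $\Re\lambda$, the operator $(P+\lambda)^{-m}$ has the continuous kernel $K_\lambda=\frac1{(m-1)!}\int_0^\infty t^{m-1}e^{-\lambda t}p_t\,dt$. For each $b>0$ there is a $\lambda(b)$ such that
\begin{equation}\label{eqDecay}
|K_\lambda(x,y)|\le C_b\,e^{-b\dist(x,y)}\qquad(\Re\lambda\ge\lambda(b)).
\end{equation}
In the same range, the kernel of $(P+\lambda)^{-1}$ is integrable against $e^{b\dist}$. Applying \eqref{eqP} to $N$-invariant functions gives
\begin{equation}\label{eqAbel}
e^{-\rho t}\int_NK_\lambda(o,\nu a_to)\,d\nu=\vartheta\Bigl[\frac{e^{-s|t|}}{2s}\Bigr].
\end{equation}

\subsection{Lattices and cusps}
By \cite{GR}, $\Gamma$ has finitely many classes of cusps, and each parabolic element fixes exactly one cusp. After conjugation, each stabilizer $\Gamma_\alpha$ is a cocompact, virtually nilpotent subgroup of $NM$. We choose the conjugations so that the horoballs $\{r>-1\}$ at distinct cusps, including all $\Gamma$-translates, are disjoint. Then $X$ is the union of a compact part and $S\times(-1,\infty)$, where $S=\bigsqcup_\alpha\Gamma_\alpha\backslash N$. The case $S=\emptyset$ is allowed.

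For $a\ge0$ let $X_a$ be the complement of $\{r>a\}$ in $X$, and let $\HH_a$ be its preimage in $\HH$. By Selberg's lemma, $X$ is the quotient of a manifold by a finite group. Elliptic theory on $X$ and $S$ is understood equivariantly on that manifold. The centralizer of $\gamma$ in $\Gamma$ is written $\Cen(\gamma)$.

\subsection{Loxodromic elements}\label{secLox}
An \emph{axis} is an oriented geodesic $c$ that is translated forward by some element of $\Gamma$. Its stabilizer is $\Gamma_c=\E_c\rtimes\langle T_c\rangle$. Here $\E_c$ is the finite pointwise stabilizer, and $T_c$ has the least positive translation length. We conjugate $\Gamma_c$ into $MA$ and write $T=m_Ta_{\ell(T)}$, with $\ell(T_c)>0$.

For a loxodromic $T$ with axis $c$, let $\ell_0(T)$ be the least positive translation length in $\Cen(T)$, and set
\[
w(T)=\frac{\ell_0(T)}{|\Cen(T)\cap\E_c|}\cdot\frac{e^{-\rho\ell(T)}}{\det(1-\Ad T|_{\bar\nn})}.
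\]
Every axis meets $\HH_0$, so $T$ has a conjugate that moves $o$ by at most $\ell(T)+O(1)$. Therefore the number of classes $\{T\}$ with $\ell(T)\le t$ grows at most exponentially in $t$.

\section{The Resolvent and Its Determinant}

In this section $\chi$ is non-expanding, and $E$ is the flat bundle whose sections are the functions $u:\HH\to V$ with $u(\gamma x)=\chi(\gamma)u(x)$. We use the flat Laplacian on $E$, as M\"uller \cite{Mueller} does for compact quotients. We split off the constant terms by the device of Lax--Phillips and Colin de Verdi\`ere \cite{CdV}.

\subsection{Representations of the stabilizer subgroup}

\begin{lem}\label{lemUnit}
Every irreducible subquotient of $\chi|_{\Gamma_\alpha}$ is unitarizable.
\end{lem}
\begin{proof}
By the Lie--Kolchin theorem, some normal subgroup of finite index acts triangularly. By Clifford's theorem it acts semisimply on the subquotient, and hence diagonally. The diagonal entries have modulus one, so the image of $\Gamma_\alpha$ is bounded.
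\end{proof}

Thus $E|_S$ has a flat filtration $E^0\subset E^1\subset\cdots$ with unitary quotients. A smooth splitting identifies $E|_S$ with the orthogonal sum of these quotients. This gives a metric $|\cdot|_0$ and a unitary flat connection $\nabla^0$. If $\nabla$ is the original flat connection, then $\nabla-\nabla^0$ lowers the filtration, that is, it maps $E^i$ into $E^{i-1}$.

Let $W(r)$ act by $e^{2ir}$ on the $i$-th summand, $i=0,1,\dots$. For $r\ge0$ put $|u|=|W(r)u|_0$, and extend this metric smoothly over $X$. When $\chi$ is unitary we take the trivial filtration and the invariant metric. For any bounded operator $Y$ between $L^2$-spaces on $S$ that lowers the filtration,
\begin{equation}\label{eqLower}
\|W(r)YW(r)^{-1}\|=O(e^{-2r}).
\end{equation}
A unit covector on $S$ has length between $e^r$ and $e^{2r}$ at height $r\ge0$. It follows that
\[
\nabla=\nabla^h+\beta,\qquad \|\beta\|_\infty<\infty,
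\]
where $\nabla^h$ is a metric connection equal to $W^{-1}\nabla^0W$ in the cusps. So parallel transport along a path of length $t$ has norm at most $e^{\|\beta\|_\infty t}$. In particular, for loxodromic $T$,
\begin{equation}\label{eqEig}
\text{the eigenvalues of $\chi(T)$ have modulus at most }e^{\|\beta\|_\infty\ell(T)}.
\end{equation}

\subsection{The resolvent kernel}
Let $L^2$, $H^1$ and $H^{-1}$ be the Sobolev spaces of $E$ for this metric. The operator $P$ has the form $\langle(\nabla^h+\beta)u,(\nabla^h-\beta^*)v\rangle-\rho^2\langle u,v\rangle$. By the Lax--Milgram lemma, $P+\lambda:H^1\to H^{-1}$ has a uniformly bounded inverse $R=R(\lambda)$ for large $\lambda$. Unless we say otherwise, $s$ is real and large, depending on $\chi$.

\begin{lem}\label{lemKer}
The operator $R^m=\vartheta R$ has the continuous kernel $\sum_{\gamma\in\Gamma}\chi(\gamma)K_\lambda(x,\gamma y)$.
\end{lem}
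\begin{proof}
By the bound on parallel transport and Schur's test, convolution with the kernel of $(P+\lambda)^{-1}$ on $\HH$ is bounded on $L^2$. It sends $f\in C_c^\infty$ to an $L^2$-solution of $(P+\lambda)u=f$. Caccioppoli's inequality, with cutoffs of bounded gradient, gives $u\in H^1$. Hence $u=Rf$. Now iterate. The series converges locally uniformly by \eqref{eqDecay}.
\end{proof}

\subsection{Constant terms at a cusp}
In the cusps we divide all sections by $e^{\rho r}$. The measure becomes $d\nu\,dr$, and $P$ is given by \eqref{eqP}.

The elliptic operator $L_1+L_2$ on $E|_S$ preserves the filtration and induces the Laplacians of the unitary quotients. Let $\Pi$ be its Riesz projection at $0$, and put $\V=\ran\Pi$ and $k=\dim\V$. For unitary $\chi$ this agrees with the earlier $k$. The projection $\Pi$ is smoothing and commutes with $L_1$ and $L_2$. On the quotients it induces the orthogonal projection $\Pi^0$ onto the parallel sections. Therefore
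\begin{equation}\label{eqLowers}
\Pi-\Pi^0,\quad\nabla_S\Pi,\quad L_1\Pi,\quad L_2\Pi\quad\text{are bounded and lower the filtration.}
\end{equation}
By \eqref{eqLower}, $\pi_2u=\mathbf 1_{r>0}\Pi u(r)$ and $\pi_1=1-\pi_2$ are bounded projections on $L^2$. Define
\[
\tau:H^1\to\V,\quad\tau u=\Pi u(0);\qquad \delta:\V\to H^{-1},\quad\delta v=\delta_0(r)v;\qquad B=\tau R\delta .
\]
Let $P_*$ be the operator with domain $\{u\in H^1:\tau u=0,\ Pu\in L^2+\delta\V\}$ that sends $u$ to the $L^2$-part of $Pu$. Fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

\begin{lem}\label{lemSplit}
\leavevmode
\begin{enumerate}
\item For large $\lambda$, $B$ is invertible and $(P_*+\lambda)^{-1}=R-R\delta B^{-1}\tau R$.
\item $P_*=P_1\oplus P_2$, where $P_i$ acts in $\ran\pi_i$.
\item Put $R_i=(P_i+\lambda)^{-1}\pi_i$. Then $R_1$ lies in the $m$-th Schatten class.
\end{enumerate}
\end{lem}
\begin{proof}
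(1) For $v\in\V$ and $u=\psi(r)e^{-s|r|}v/2s$, we have $(P+\lambda)u=\delta v+f$ with $\|f\|=O(s^{-3/2})\|v\|$. Hence $B=1/2s+O(s^{-3/2})$. If $u\in H^1$ and $(P+\lambda)u=f+\delta v$, then $\tau u=\tau Rf+Bv$. This vanishes for exactly one $v$, which gives the formula.

(2) If $u\in H^1$ and $\tau u=0$, then $\pi_2u\in H^1$. Indeed $\partial_r\pi_2u=\pi_2\partial_ru$, and the tangential derivative is controlled by \eqref{eqLower} and \eqref{eqLowers}. If $u$ lies in the domain of $P_*$, then $y=\Pi u$ satisfies
\[
-y''+(e^{2r}L_1+e^{4r}L_2)y=\Pi P_*u\qquad(r>-1,\ r\ne0).
\]
So $y'(0\pm)$ exist and are continuous in the graph norm. Moreover $P\pi_2u=\pi_2P_*u-\delta y'(0+)$. Thus $\pi_2$ commutes with $P_*$.

(3) Let $u\in H^1\cap\ran\pi_1$ and $v=Wu$. Since $\Pi u(r)=0$ for $r>0$, we have $\|\Pi^0v(r)\|=O(e^{-2r})\|v(r)\|$. The spectral gap on $S$ then gives $\|v(r)\|\le C\|\nabla^0_Sv(r)\|$ for large $r$. Consequently
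\[
\|u\|^2_{H^1(X_0)}+\int_0^\infty\bigl(\|v'\|^2+\|\nabla_S^0v\|^2+e^{2r}\|v\|^2\bigr)dr\le C\|u\|_{H^1}^2 .
\]
The left side is the form of the direct sum of two Neumann problems, one on $X_0$ and one on $S\times(0,\infty)$. By Weyl's law and separation of variables, this sum has $O(t^{d/2}\log t)$ eigenvalues below $t$. Since $m>d$, the inclusion $H^1\cap\ran\pi_1\to L^2$ lies in the $m$-th Schatten class. The operator $R_1$ factors through it.
\end{proof}

\subsection{The determinant}

\begin{lem}\label{lemDN}
We have $B^{-1}=\Lambda_1(s^2)+\Lambda_2(s)$, where $\Lambda_1$ is meromorphic on $\CC$ and $\Lambda_2$ is rational. For unitary $\chi$, $\Lambda_2(s)=s$.
\end{lem}
\begin{proof}
Let $v\in\V$, $u=R\delta B^{-1}v$ and $y=\Pi u$. Then $y(0)=v$ and $B^{-1}v=y'(0-)-y'(0+)$. By Lemma \ref{lemSplit}, $u=\psi v-(R_1+R_2)(P+\lambda)\psi v$. So
\begin{equation}\label{eqLam}
\Lambda_1(\lambda)v:=y'(0-)=-\bigl(\Pi R_1(P+\lambda)\psi v\bigr)'(0-).
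\end{equation}
This is meromorphic in $\lambda$, because $P_1$ has compact resolvent.

On $r>0$, $y$ is a square-integrable solution of $-y''+(e^{2r}L_1+e^{4r}L_2+s^2)y=0$. Such a solution is determined by $y(0)$, since the top graded component of a difference of two of them solves $y''=s^2y$ with $y(0)=0$. Define endomorphisms of $\V$ by
\[
Y_s(r)=e^{-sr}\sum_{j\ge0}C_je^{2jr},\qquad C_{-1}=0,\quad C_0=1,\quad 4j(j-s)C_j=L_1C_{j-1}+L_2C_{j-2}.
\]
By \eqref{eqLowers} the sum is finite and $Y_s(0)$ is unipotent. The function $Y_s$ solves the equation, and it is square-integrable for large $s$. Hence $\Lambda_2(s)=-Y_s'(0)Y_s(0)^{-1}$. For unitary $\chi$, the $L_j$ vanish on $\V$.
\end{proof}

Let $\lambda_i$ be the eigenvalues of $P_1$, with algebraic multiplicity. Let $D_1(\lambda)$ be the Weierstrass product of genus $m-1$ with zeros $-\lambda_i$. We define the meromorphic function
\[
D(s)=D_1(s^2)\det\bigl(\Lambda_1(s^2)+\Lambda_2(s)\bigr).
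\]
Lidskii's theorem gives $\Tr R_1^m=\vartheta\partial_\lambda\log D_1$. Since $\partial_\lambda B=-\tau R^2\delta$, we also have $\Tr(R\delta B^{-1}\tau R)=\partial_\lambda\log\det B^{-1}$. Therefore $R^m-R_2^m=R_1^m+\vartheta(R\delta B^{-1}\tau R)$ is of trace class, and
\begin{equation}\label{eqRel}
\Tr(R^m-R_2^m)=\vartheta\partial_\lambda\log D .
\end{equation}

\subsection{The scattering matrix}
Suppose that $\chi$ is unitary. For $v\in\V$ and large $s$, the Eisenstein series attached to $v$ is annihilated by $P+s^2$. Its constant term is $y(r)=e^{sr}v+e^{-sr}\smat(s)v$, which defines $\smat(s)$. The remainder decays rapidly in the cusps, together with its derivatives. A different normalization of the heights $r$ multiplies $\phi$ by a factor $e^{cs}$ and does not change $\tr\smat(0)$.

\begin{prop}\label{propD}
For unitary $\chi$, the function $D$ is entire and satisfies $D(-s)=(-1)^k\phi(s)D(s)$. Its divisor is \eqref{eqOrd}, with $\mult(s)=\dim\ker_{L^2}(P+s^2)$.
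\end{prop}
\begin{proof}
Replace the constant term of the Eisenstein series by $e^{-sr}y(0)$ on $r>0$. The result is a section $u\in H^1$ with $(P+\lambda)u=\delta(y'(0)+sy(0))=2s\,\delta v$. Hence $1+\smat=2sB$, that is,
\begin{equation}\label{eqS}
\smat(s)=2s(s+\Lambda_1)^{-1}-1=(s+\Lambda_1)^{-1}(s-\Lambda_1).
\end{equation}
Taking determinants gives the functional equation.

The operators $P$ and $P_1$ are now self-adjoint, and $\Lambda_1(\lambda)$ is Hermitian for real $\lambda$. Let $s_0^2$ be real and put $\epsilon=s^2-s_0^2$. Define $b:\ker(P_1+s_0^2)\to\V$ by $bu=(\Pi u)'(0-)$, so that $(P+s_0^2)u=\delta bu$. Then $\langle(P+s_0^2)\psi v,u\rangle=\langle v,bu\rangle$. By \eqref{eqLam}, $\Lambda_1+bb^*/\epsilon$ is holomorphic in $\lambda$ at $\epsilon=0$. Taking a Schur complement for $\V=\ran b\oplus(\ran b)^\perp$, we get
\[
D(s)=h(s)\,\epsilon^{\dim\ker b}\det\bigl(s+\Lambda'+O(\epsilon)\bigr),\qquad h(s_0)\ne0,
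\]
where $h$ is holomorphic and $\Lambda'$ is a Hermitian operator on $(\ran b)^\perp$. In particular $D$ is entire.

Suppose $\Re s_0=0$. An $L^2$-eigenfunction then has zero constant term, so $\dim\ker b=\mult(s_0)$. If $s_0\ne0$, the last determinant does not vanish at $s_0$. If $s_0=0$, it vanishes to order $\dim\ker\Lambda'$, and $s(s+\Lambda_1)^{-1}$ tends to the projection onto $\ker\Lambda'$. By \eqref{eqS}, $\dim\ker\Lambda'=\frac12(k+\tr\smat(0))$.

Both sides of \eqref{eqRel} continue meromorphically to $\Re s>0$. There $R_2$ is holomorphic, and the principal part of $R^m$ at $s_0^2$ is $(\lambda-s_0^2)^{-m}$ times the eigenprojection. So $\ord_{s_0}D=\mult(s_0)$. The functional equation gives the orders for $\Re s<0$.
\end{proof}

\section{The Selberg Trace Formula}

\subsection{Statement of the theorems}
The essential point of the first theorem is that $\lambda_0$ does not depend on $\chi$.

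\begin{thm}\label{thmTrace}
There is a $\lambda_0>0$, depending only on $\HH$, with the following property. For every non-expanding $\chi$ and every $\lambda>\lambda_0$, the limit
\[
J(\lambda)=\lim_{a\to\infty}\Bigl(\int_{X_a}\sum_{\gamma\ \mathrm{not\ lox}}\tr\chi(\gamma)K_\lambda(x,\gamma x)\,dx-ka\,\vartheta\Bigl[\frac1{2s}\Bigr]\Bigr)
\]
exists, and $J$ extends holomorphically to $\Re\lambda>\lambda_0$. For large $s$,
\begin{equation}\label{eqTrace}
\vartheta\Bigl[\frac1{2s}\Bigl(\frac{D'}{D}(s)-\frac k{2s}\Bigr)\Bigr]
=\vartheta\Bigl[\frac1{2s}\sum_{\{T\}\,\mathrm{lox}}w(T)\tr\chi(T)e^{-s\ell(T)}\Bigr]+J(\lambda).
\end{equation}
\end{thm}

For $\HH=\HH^{n+1}$ we can evaluate the non-loxodromic terms. Put $z(x,y)=2\cosh\dist(x,y)-2$. To a function $\kappa$ on $[0,\infty)$ attach
\[
Q(z)=\int_{\RR^n}\kappa(z+|v|^2)\,dv,\qquad g(t)=Q(2\cosh t-2).
\]
Let $\mathcal S_l$ be the Banach space of those $Q\in C^l[0,\infty)$ with $z^lQ^{(j)}(z)\to0$ as $z\to\infty$, for $j\le l$. We fix $l$ large in terms of $n$, and we take $m>l$. Abel inversion recovers $\kappa$ continuously from $Q\in\mathcal S_l$, with a loss of smoothness and decay that depends only on $n$. The symbol $\FP\int_0^\infty$ denotes the constant term in the expansion of $\int_\epsilon^\infty$ in powers of $\epsilon$ and $\log\epsilon$.

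\begin{thm}\label{thmGeom}
Let $\HH=\HH^{n+1}$ and let $\chi$ be unitary. Put
\[
\Psi(t)=\frac k2\coth\frac t2+\sum_{j\ge0}e_je^{-(\rho+j)t}.
\]
There are constants $c_j$ such that, for all $Q\in\mathcal S_l$ and as $a\to\infty$,
\begin{multline*}
\int_{X_a}\sum_{\gamma\ \mathrm{not\ lox}}\tr\chi(\gamma)\,\kappa(z(x,\gamma x))\,dx\\
=ka\,g(0)+\FP\int_0^\infty g(t)\Psi(t)\,dt+\sum_{0\le j\le n/2}c_jg^{(2j)}(0)+o(1).
\end{multline*}
If $n=2$, then $c_1=-\vol(X)\dim V/2\pi$.
\end{thm}

\subsection{Proof of Theorem \ref{thmTrace}}

\subsubsection*{The spectral truncated trace}
Let $\mathbf 1_a$ be the indicator function of $X_a$. As in the proof of Lemma \ref{lemDN}, $R_2$ preserves the filtration of $\V$. On each quotient it induces the Dirichlet resolvent of $-\partial_r^2$ on $(0,\infty)$, whose kernel equals $(1-e^{-2sr})/2s$ on the diagonal. The operator $\mathbf 1_aR_2^m\mathbf 1_a$ maps into $H^2((0,a);\V)$. It is therefore of trace class, and its trace is $k\,\vartheta[a/2s-1/4s^2]+o(1)$. By \eqref{eqRel} and Lemma \ref{lemKer},
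\begin{equation}\label{eqSpec}
\int_{X_a}\sum_{\gamma\in\Gamma}\tr\chi(\gamma)K_\lambda(x,\gamma x)\,dx
=\vartheta\Bigl[\frac1{2s}\Bigl(ka+\frac{D'}D(s)-\frac k{2s}\Bigr)\Bigr]+o(1).
\end{equation}

\subsubsection*{The loxodromic elements}
Let $T\in MA$, and use the coordinates $a_r\nu o$, in which the measure is $dr\,d\nu$. Then
\[
\int_{\Cen(T)\backslash\HH}K_\lambda(x,Tx)\,dx=\frac{\ell_0(T)}{|\Cen(T)\cap\E_c|}\int_NK_\lambda(o,\nu^{-1}T\nu o)\,d\nu .
\]
The diffeomorphism $\nu\mapsto\nu^{-1}T\nu T^{-1}$ of $N$ has Jacobian $e^{2\rho\ell(T)}\det(1-\Ad T|_{\bar\nn})$. By \eqref{eqAbel}, the displayed quantity equals $w(T)\,\vartheta[e^{-s\ell(T)}/2s]$. Since $K_\lambda>0$, the bound \eqref{eqEig} and \S\ref{secLox} show that the loxodromic part of \eqref{eqSpec} is absolutely integrable over $X$ for large $s$. As $a\to\infty$ it tends to the first term on the right of \eqref{eqTrace}.

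\subsubsection*{The remaining elements}
For these elements $|\tr\chi(\gamma)|\le\dim V$. Fix $b>4\rho$ and put $\lambda_0=\max(\lambda(b),16m^2)$. The series $\sum_\gamma e^{-b\dist(x,\gamma x)/2}$ is bounded on $\HH_0$. By \eqref{eqDecay}, the integral over $X_0$ is holomorphic for $\Re\lambda>\lambda_0$.

Let $x=(\nu,r)$ lie in the cusp $\alpha$, with $r>0$, and put $x_0=(\nu,0)$. If $\gamma\notin\Gamma_\alpha$, then $x$ and $\gamma x$ lie at depth $r$ in disjoint horoballs. So $\dist(x,\gamma x)\ge2r$, and hence $\dist(x_0,\gamma x_0)\le2\dist(x,\gamma x)$. The sum over these $\gamma$ is therefore bounded on the cusp. The cusp has finite volume, so this part is also holomorphic for $\Re\lambda>\lambda_0$.

In the sum over $\Gamma_\alpha$ we may replace $\chi|_{\Gamma_\alpha}$ by the direct sum of its unitary subquotients, which has the same character. We then have the fibre trace, on the diagonal, of the kernel of $(P+\lambda)^{-m}$ on a unitary bundle over $S\times\RR$. By separation of variables, its integral over $0<r<a$ is
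\[
\sum_\mu\int_0^aR_\mu^m(r,r)\,dr,\qquad R_\mu=(-\partial_r^2+U_\mu+\lambda)^{-1}\ \text{on }L^2(\RR),\qquad U_\mu=\mu_1e^{2r}+\mu_2e^{4r}.
\]
Here $\mu=(\mu_1,\mu_2)$ runs over the joint eigenvalues of $L_1,L_2$. The value $\mu=0$ occurs $k$ times and contributes $ka\,\vartheta[1/2s]$.

For $\mu\ne0$ put $f_j=(1+U_\mu)^{-j}$. Then $f_j''\le16j(j+1)f_j$, so
\[
(-\partial_r^2+U_\mu+\lambda)f_j\ge f_{j-1}\qquad(1\le j<m,\ \lambda>\lambda_0).
\]
The maximum principle gives $R_\mu f_{j-1}\le f_j$ and $0\le R_\mu(r,r')\le1/2s\le1$. Thus, for $r\ge0$,
\[
R_\mu^m(r,r)\le(R_\mu^{m-1}1)(r)\le f_{m-1}(r)\le\bigl((\mu_1+\mu_2)e^{2r}\bigr)^{1-m}.
\]
The kernel of $R_\mu^m$ is a Laplace transform in $\lambda$ of a positive function, so the same bound holds in modulus for $\Re\lambda>\lambda_0$. By Weyl's law on $S$, the series $\sum_{\mu\ne0}\int_0^\infty R_\mu^m(r,r)\,dr$ converges uniformly there. This proves the assertions about $J$, and \eqref{eqTrace} follows from \eqref{eqSpec}. \qed

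\subsection{The elliptic elements}
We turn to Theorem \ref{thmGeom}. A \emph{local term} is a fixed linear combination of the $g^{(2j)}(0)$ with $j\le n/2$. We write $\equiv$ for equality up to a local term and $o(1)$, and we put
\[
H_a(g)=a\,g(0)+\frac12\FP\int_0^\infty g(t)\coth\frac t2\,dt .
\]

Choose a $\Gamma$-invariant triangulation of $\HH_0$ in which each simplex is fixed pointwise by its stabilizer. Let $\gamma$ have finite order, with $\gamma=1$ allowed. Let $\HH^\gamma\cong\HH^p$ be its fixed set. The pairs consisting of an element and a simplex that it fixes form finitely many $\Gamma$-orbits. So there are finitely many classes $\{\gamma\}$, and $X_0^\gamma=\Cen(\gamma)\backslash(\HH^\gamma\cap\HH_0)$ is compact.

The set $\HH^\gamma$ enters one of our horoballs only if $\gamma$ fixes its centre. Hence $\Cen(\gamma)\backslash\HH^\gamma$ has finite volume, with one exception: $p=1$, $\Cen(\gamma)$ is finite, and both ends of $\HH^\gamma$ are cusps. We call these classes \emph{of type ce}. For the other classes let $v_\gamma$ be that volume, divided by the order of the subgroup of $\Cen(\gamma)$ acting trivially on $\HH^\gamma$.

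Let $e(\gamma)$ be the orbifold Euler characteristic of $X_0^\gamma$ relative to its cusp boundary. Thus a simplex not contained in that boundary counts with its sign, divided by the order of its stabilizer in $\Cen(\gamma)$. Finally set
\begin{equation}\label{eqPhi}
\Phi_\gamma(t)=\frac{e^{-\rho t}(1-e^{-2t})}{\det(1-e^{-t}\gamma\,|\,\RR^{n+1,1})}=\sum_{j\ge0}\tr F_j(\gamma)\,e^{-(\rho+j)t}.
\end{equation}
The first assertion of the next lemma is a case of Brown's formula \cite{Brown}.

\begin{lem}\label{lemEuler}
We have $e_j=\sum_{\{\gamma\}}e(\gamma)\tr\chi(\gamma)\tr F_j(\gamma)$, summed over the classes of finite order. Moreover
\[
e(\gamma)=\begin{cases}
(-1)^{p/2}\,2v_\gamma/\vol(\mathbb S^p),&p\text{ even},\\
-1/|\Cen(\gamma)|,&\gamma\text{ of type ce},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{lem}
\begin{proof}
An orbit of simplices with stabilizer $\Gamma'$ contributes $|\Gamma'|^{-1}\sum_{\gamma\in\Gamma'}\tr\chi(\gamma)\tr F_j(\gamma)$ to the dimension of the cochain space. Collecting the terms by conjugacy class gives the first formula.

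For $p\le1$ the value of $e(\gamma)$ is immediate. For $p\ge2$, pass to a finite manifold cover. Its boundary is flat and of positive dimension, so the boundary has Euler characteristic zero. This settles odd $p$. For even $p$ we use the Gauss--Bonnet formula: a complete hyperbolic $p$-manifold of finite volume $v$ has Euler characteristic $(-1)^{p/2}2v/\vol(\mathbb S^p)$ \cite{KZ}.
\end{proof}

Write $\gamma=1\oplus u_\gamma$ on $\RR^{p,1}\oplus\RR^{d-p}$. Counting the $\Gamma$-orbits of pairs consisting of an element of type ce and an end of its fixed line, we obtain
\begin{equation}\label{eqPairs}
b_\chi:=\sum_{\{\gamma\}\,\mathrm{ce}}\frac{2\tr\chi(\gamma)}{|\Cen(\gamma)|\det(1-u_\gamma)}
=\sum_\alpha\ \sum_{\substack{\{\gamma\}\subset\Gamma_\alpha\\ p=1}}\frac{\tr\chi(\gamma)}{|\Cen(\gamma)\cap\Gamma_\alpha|\det(1-u_\gamma)} .
\end{equation}
The inner sum is over $\Gamma_\alpha$-classes.

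\begin{lem}\label{lemEll}
The contribution of the elements of finite order to Theorem \ref{thmGeom} is
\[
\equiv b_\chi H_a(g)+\FP\int_0^\infty g(t)\sum_{j\ge0}e_je^{-(\rho+j)t}\,dt .
\]
\end{lem}
\begin{proof}
The class of $\gamma$ contributes $\tr\chi(\gamma)\,O_\gamma$, where $O_\gamma=\int_{\Cen(\gamma)\backslash\HH_a}\kappa(z(x,\gamma x))\,dx$. In the hyperboloid model write $x=(\sqrt{1+|v|^2}\,\xi,v)$, with $\xi\in\HH^p$ and $v\in\RR^{d-p}$. Put $\zeta_0=(1-p)/2$ and $U=(1-u_\gamma)^t(1-u_\gamma)$. The measure is $(1+|v|^2)^{-\zeta_0}d\xi\,dv$, and $z(x,\gamma x)=\langle Uv,v\rangle$. So we consider the function
\[
I(\zeta)=\int_{\RR^{d-p}}\kappa(\langle Uv,v\rangle)(1+|v|^2)^{-\zeta}dv .
\]

Both sides of the formulas below for $I(\zeta_0)$ and $I'(0)$ are continuous in $Q\in\mathcal S_l$. The exponentials span a dense subspace of $\mathcal S_l$, because the Laplace transform is injective on tempered distributions supported in $[0,\infty)$. It therefore suffices to prove those formulas for $\kappa=e^{-\eta z}$, $\eta>0$, where $Q=(\pi/\eta)^{n/2}e^{-\eta z}$. Insert
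\[
(1+|v|^2)^{-\zeta}=\frac{\eta^\zeta}{\Gf(\zeta)}\int_0^\infty z^{\zeta-1}e^{-\eta z(1+|v|^2)}dz
\]
and carry out the Gaussian integral. This gives
\begin{equation}\label{eqI}
I(\zeta)=\frac{\pi^{\zeta_0}\eta^{\zeta-\zeta_0}}{\Gf(\zeta)}\int_0^\infty z^{\zeta-1}Q(z)\det(U+z)^{-1/2}dz
\end{equation}
for $\Re\zeta>0$, and for all $\zeta$ by analytic continuation. For $z=2\cosh t-2$ we have $z^{p+1}\det(U+z)=e^{(n+2)t}\det(1-e^{-t}\gamma)^2$. Hence
\begin{equation}\label{eqSub}
z^{\zeta_0-1}\det(U+z)^{-1/2}dz=\Phi_\gamma(t)\,dt,\qquad \frac{dz}z=\coth\frac t2\,dt .
\end{equation}

Suppose first that $\gamma$ is not of type ce. Then $O_\gamma\to v_\gamma I(\zeta_0)$. If $p=2j+1$, then \eqref{eqI} gives the local term
\begin{equation}\label{eqLocal}
I(\zeta_0)=\pi^{-j}(-\partial_z)^j\bigl(Q(z)\det(U+z)^{-1/2}\bigr)\big|_{z=0}.
\end{equation}
If $p$ is even, then $\pi^{\zeta_0}/\Gf(\zeta_0)=(-1)^{p/2}2/\vol(\mathbb S^p)$, and the continued integral in \eqref{eqI} is $\FP\int_0^\infty g\Phi_\gamma\,dt$. In both cases $O_\gamma\equiv e(\gamma)\FP\int_0^\infty g\Phi_\gamma\,dt$.

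Now let $\gamma$ be of type ce, so that $\zeta_0=0$ and $\xi\in\RR$. The heights of $x$ in the two end cusps are $\pm\xi-\frac12\log(1+|v|^2)+\mathrm{const}$. Both heights are at most $a$ on a $\xi$-interval of length $2a+c_\gamma+\log(1+|v|^2)$. The integrand is integrable on this region for $a=0$. The other horoballs lie in that region and shrink to the empty set as $a\to\infty$. Therefore
\[
|\Cen(\gamma)|\,O_\gamma=(2a+c_\gamma)I(0)-I'(0)+o(1).
\]
Replacing $\det(U+z)$ by $\det U$ in \eqref{eqI} gives a value independent of $\zeta$, namely $I(0)=g(0)/\det(1-u_\gamma)$. Subtracting it and using \eqref{eqSub}, we find
\[
I'(0)=\int_0^\infty g(t)\Bigl(\Phi_\gamma(t)-\frac{\coth(t/2)}{\det(1-u_\gamma)}\Bigr)dt .
\]
Thus
\[
O_\gamma\equiv\frac{2H_a(g)}{|\Cen(\gamma)|\det(1-u_\gamma)}+e(\gamma)\FP\int_0^\infty g\Phi_\gamma\,dt .
\]
Sum over the classes, using \eqref{eqPhi} and Lemma \ref{lemEuler}.
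\end{proof}

\subsection{The parabolic elements}
The following argument treats translations, screw motions and glide reflections together.

\begin{lem}\label{lemPar}
The contribution of the parabolic elements is $\equiv(k-b_\chi)H_a(g)$.
\end{lem}
\begin{proof}
Put $y=e^r$ and
\[
\Theta(y)=\sum_\alpha y^{-n}\int_{\Gamma_\alpha\backslash\RR^n}\ \sum_{\gamma\in\Gamma_\alpha\ \mathrm{par}}\tr\chi(\gamma)\,\kappa\Bigl(\frac{|\nu-\gamma\nu|^2}{y^2}\Bigr)d\nu .
\]
The displacements $|\nu-\gamma\nu|$ are bounded below, because a fixed power of $\gamma$ is a nonzero lattice translation. So the integrand is absolutely integrable for $d\nu\,dy/y$ over $y\le1$. Unfolding, and discarding the other horoballs as before, we see that the contribution is $\int_0^{e^a}\Theta(y)\,dy/y+o(1)$.

If the inner sum is extended over all of $\Gamma_\alpha$, we get the trace of a convolution operator on $E|_S$. That trace is $\sum_\mu\hat\kappa(y\sqrt\mu)=kg(0)+O(1/y)$ as $y\to\infty$. Here $\mu$ runs over the spectrum of $L_1$, and $\hat\kappa$ is the radial Fourier transform of $\kappa(|v|^2)$. A class of finite order contributes a multiple of $y^{1-p}$ to this trace. By \eqref{eqPairs}, the classes with $p=1$ contribute $b_\chi g(0)$. Hence $\Theta(y)=(k-b_\chi)g(0)+O(1/y)$, and
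\[
\int_0^{e^a}\Theta(y)\frac{dy}y=(k-b_\chi)a\,g(0)+\Theta_0(g)+o(1)
\]
for some linear functional $\Theta_0$.

To find $\Theta_0$, let $0<\epsilon<1$. The sum $\sum_\gamma|\nu-\gamma\nu|^{-n-\epsilon}$ converges. By Fubini's theorem and scaling, both integrals in
\[
\int_0^\infty\Theta(y)y^{-\epsilon}\frac{dy}y=C(\epsilon)\int_0^\infty Q(z)z^{\epsilon/2}\frac{dz}z
\]
are fixed multiples of $\int_0^\infty\kappa(x^2)x^{n+\epsilon-1}dx$, and the second multiple is nonzero. So the identity holds with $C(\epsilon)$ independent of $\kappa$. As $\epsilon\to0$, the two integrals are respectively
\[
\frac{(k-b_\chi)g(0)}\epsilon+\Theta_0(g)+o(1),\qquad\frac{2g(0)}\epsilon+\FP\int_0^\infty g(t)\coth\frac t2\,dt+o(1).
\]
One choice of $g$ with $g(0)\ne0$ shows that $C(\epsilon)=\frac12(k-b_\chi)+c\epsilon+o(\epsilon)$ for some $c$. Comparing constant terms for general $g$ gives $\Theta_0(g)=(k-b_\chi)H_0(g)+2cg(0)$.
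\end{proof}

\subsection{Completion of the proof of Theorem \ref{thmGeom}}
Add Lemmas \ref{lemEll} and \ref{lemPar}. The number $b_\chi$ cancels. For $n=2$, only the identity contributes to $c_1$, and \eqref{eqLocal} equals $-Q'(0)/\pi=-g''(0)/2\pi$ for it. \qed

\section{The Selberg Zeta Function}

\subsection{The definition and the logarithmic derivative}\label{secDef}
For an axis $c$, let $T\in\Gamma_c$ act on $\mathcal U_j=V\otimes V_\sigma\otimes\operatorname{Sym}^j\bar\nn$ by $\chi(T)\otimes\sigma(m_T)\otimes\operatorname{Sym}^j\Ad T$.

\begin{defn}
For large $\Re s$ set
\[
Z(s,\Gamma,\chi,\sigma)=\prod_c\prod_{j\ge0}\det\Bigl(1-e^{-(s+\rho)\ell(T_c)}\,T_c\Bigm|\mathcal U_j^{\E_c}\Bigr),
\]
where $c$ runs over the $\Gamma$-classes of axes.
\end{defn}

By \S\ref{secLox} and \eqref{eqEig}, the product converges in a half-plane $\Re s>s_\chi$ that does not depend on $\sigma$. It tends to $1$ as $\Re s\to\infty$.

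\begin{lem}
For $\Re s>s_\chi$,
\begin{equation}\label{eqLog}
\frac{Z'}Z(s,\Gamma,\chi,\sigma)=\sum_{\{T\}\,\mathrm{lox}}w(T)\tr\chi(T)\tr\sigma(m_T)\,e^{-s\ell(T)}.
\end{equation}
\end{lem}
\begin{proof}
Expand the logarithm, average over $\E_c$, and sum over $j$. The axis $c$ contributes
\[
\frac{\ell(T_c)}{|\E_c|}\sum_{T\in\Gamma_c,\ \ell(T)>0}\frac{\tr\chi(T)\tr\sigma(m_T)\,e^{-(s+\rho)\ell(T)}}{\det(1-\Ad T|_{\bar\nn})}.
\]
The $\Gamma$-class of $T$ occurs in this sum $[\Gamma_c:\Cen(T)]=\dfrac{|\E_c|\,\ell_0(T)}{|\Cen(T)\cap\E_c|\,\ell(T_c)}$ times.
\end{proof}

For Kleinian groups and trivial $\sigma$, \eqref{eqLog} is the logarithmic derivative in \cite[\S5.1]{F1}. So our zeta-function is the one studied there.

\subsection{The meromorphic continuation}
Let $F$ be a representation of $G$ that is algebraic on $\Ad G$. Elements of $NM$ have eigenvalues of modulus one in $F$. Hence $\chi\otimes F$ is non-expanding whenever $\chi$ is. Tensoring with $F$ to shift a parameter is the idea behind the translation principle of Jantzen and Zuckerman. Product formulas for zeta-functions twisted by $F$ are used, for example, in \cite{Pfaff}.

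\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: a region independent of $\chi$.} Let $\Omega=\{s:\Re s>0,\ \Re s^2>\lambda_0\}$. By \eqref{eqTrace} and \eqref{eqLog},
\[
\vartheta\partial_\lambda\log\frac{Z(s,\Gamma,\chi)}{D(s)}=-\vartheta\Bigl[\frac k{4\lambda}\Bigr]-J(\lambda)
\]
for large $s$. The right side is holomorphic in the half-plane $\Re\lambda>\lambda_0$. Integrating $m$ times gives $Z=De^h$ with $h$ holomorphic on $\Omega$. So $Z(s,\Gamma,\chi)$ is meromorphic on $\Omega$ for every non-expanding $\chi$.

\emph{Step 2: a recursion.} Let $\mathfrak g$ be the Lie algebra of $G$, and take $F=(\bigwedge^n\mathfrak g_\CC)^{\otimes2}$. The compact group $M$ acts on $\bigwedge^n\nn$ by $\pm1$. Therefore $F(T)$ has the eigenvalue $e^{4\rho\ell(T)}$ for every loxodromic $T$, and
\[
\sum_{i=0}^{\dim F}(-1)^ie^{-4\rho i\ell(T)}\tr{\textstyle\bigwedge^i}F(T)=\det\bigl(1-e^{-4\rho\ell(T)}F(T)\bigr)=0 .
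\]
By \eqref{eqLog}, for large $\Re s$ this says that
\begin{equation}\label{eqRec}
Z(s,\Gamma,\chi)=\prod_{i=1}^{\dim F}Z\bigl(s+4\rho i,\Gamma,\chi\otimes{\textstyle\bigwedge^i}F\bigr)^{(-1)^{i+1}}.
\end{equation}
The convex sets $\Omega-t$, $t\ge0$, increase with $t$ and exhaust $\CC$. Suppose that the zeta-functions of all non-expanding twists are meromorphic on $\Omega-t$. Then \eqref{eqRec} shows that they are all meromorphic on $\Omega-t-4\rho$. By Step 1 and induction, they are meromorphic on $\CC$.

\emph{Step 3: general $\sigma$.} Let $\sigma$ be irreducible. We first construct an $F$ whose highest $A$-weight space is $\sigma$. Let $\mathbf G,\mathbf M,\mathbf A,\bar{\mathbf N}$ be the Zariski closures of $G,M,A,\exp\bar\nn$ in $\mathrm{GL}(\mathfrak g_\CC)$. The identity component of $G$ is transitive on unit tangent vectors, so $M$ meets every component of $\mathbf G$.

The group $\mathbf M\cap\mathbf A$ is finite and central in $\mathbf{MA}$. Hence $\sigma$ extends algebraically to $\mathbf{MA}$, with $a_r$ acting by $e^{pr}$ for some integer $p$. Multiply this extension by a high even power of $\det(\Ad|_\nn)$. This does not change $\sigma$, and it makes all the highest weights dominant for $\mathfrak g_\CC$. Let $F$ be algebraically induced from $\mathbf{MA}\bar{\mathbf N}$ to $\mathbf G$. By the Borel--Weil theorem, $F$ is finite-dimensional and its highest $A$-weight space is the inducing representation. Thus, with the new value of $p$,
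\[
\tr F(T)=e^{p\ell(T)}\Bigl(\tr\sigma(m_T)+\sum_{j\ge1}e^{-j\ell(T)}\tr\sigma_j(m_T)\Bigr)
\]
for finitely many representations $\sigma_j$ of $M$. By \eqref{eqLog},
\[
Z(s,\Gamma,\chi,\sigma)=Z(s+p,\Gamma,\chi\otimes F)\prod_{j\ge1}Z(s+j,\Gamma,\chi,\sigma_j)^{-1}.
\]
The first factor is meromorphic on $\CC$ by Step 2, and $Z$ is multiplicative in direct sums of $\sigma$. So if $Z(s,\Gamma,\chi,\sigma)$ is meromorphic on $\Re s>t$ for all $\sigma$, the same holds on $\Re s>t-1$. Start from $t=s_\chi$.
\end{proof}

\subsection{The topological zeros and poles}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{eqAbel}, the kernel $K_\lambda$ has $g(t)=\vartheta[e^{-s|t|}/2s]$. This function is even and of class $C^{2m-2}$, so $Q\in\mathcal S_l$ for large $s$. Theorem \ref{thmGeom} gives
\[
J(\lambda)=\vartheta\Bigl[\frac1{2s}\Bigl(\FP\int_0^\infty e^{-st}\Psi(t)\,dt+\sum_jc_js^{2j}\Bigr)\Bigr].
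\]
Insert this in \eqref{eqTrace}. The kernel of $\vartheta$ consists of polynomials in $s^2$, and $\frac12+\frac12\coth\frac t2=\sum_{j\ge0}e^{-jt}$. Therefore
\begin{equation}\label{eqFinal}
\frac{Z'}Z(s)-\frac{D'}D(s)=-\FP\int_0^\infty e^{-st}\sum_{j\ge0}\bigl(ke^{-jt}+e_je^{-(\rho+j)t}\bigr)dt-\sum_jc_js^{2j}+q_0'(s),
\end{equation}
where $q_0$ is an even polynomial.

By Lemma \ref{lemEuler}, $e_j=O(j^n)$. After $n+1$ differentiations in $s$ the integral converges and can be evaluated term by term. Hence the right side of \eqref{eqFinal} differs by a polynomial from the logarithmic derivative of $\Gf(s)^k/\mathcal G(s)$. The assertions about $D$ are Proposition \ref{propD}.
\end{proof}

\subsection{The entire function of a Kleinian group}

\begin{proof}[Proof of Theorem \ref{thmC}]
Every elliptic element of $\PSL(2,\CC)$ has $p=1$, and the identity has $p=3$. So only the classes of type ce contribute to Lemma \ref{lemEuler}. For a rotation $\gamma$ through an angle $\theta$, \eqref{eqPhi} gives
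\[
\tr F_{j-1}(\gamma)=\frac{(1-e^{ij\theta})+(1-e^{-ij\theta})}{|1-e^{i\theta}|^2}\qquad(j\ge1).
\]
The values of $\varepsilon(\gamma)$ at the two ends of the fixed line are $e^{\pm i\theta}$. Counting pairs as in \eqref{eqPairs}, we obtain
\[
e_{j-1}=\sum_\alpha\ \sum_{\substack{\{\gamma\}\subset\Gamma_\alpha\\ \varepsilon_\alpha(\gamma)\ne1}}\frac{\bigl(\varepsilon_\alpha(\gamma)^{-j}-1\bigr)\tr\chi(\gamma)}{|\Cen(\gamma)\cap\Gamma_\alpha|\,|1-\varepsilon_\alpha(\gamma)|^2}.
\]

Let $\Gamma_\alpha'=\ker\varepsilon_\alpha$ be the translation lattice, and let $V_\alpha'$ be its space of fixed vectors. Each $\Gamma_\alpha$-class in the sum splits into $m_\alpha/|\Cen(\gamma)\cap\Gamma_\alpha|$ classes under $\Gamma_\alpha'$. A coset $\Gamma_\alpha'\gamma_u$ with $\varepsilon_\alpha(\gamma_u)=u\ne1$ consists of $|1-u|^2$ such classes. The function $\tr\chi$ is periodic on this coset. Its mean is $\tr(\chi(\gamma_u)|V_\alpha')$, because the averages of $\chi$ over large boxes in $\Gamma'_\alpha$ tend to the projection onto $V'_\alpha$. Hence
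\[
e_{j-1}=\sum_\alpha\frac1{m_\alpha}\sum_{u^{m_\alpha}=1}(u^{-j}-1)\tr\bigl(\chi(\gamma_u)|V_\alpha'\bigr)=\sum_\alpha k_{\alpha j}-k .
\]

Since $\rho=1$, the series under the integral in \eqref{eqFinal} is $\sum_\alpha\sum_{j\ge0}k_{\alpha j}e^{-jt}$. The numbers $k_{\alpha j}$ have period $m_\alpha$ in $j$, and
\[
-\FP\int_0^\infty\frac{e^{-(s+j)t}}{1-e^{-m_\alpha t}}\,dt=\frac d{ds}\log\Gf\Bigl(\frac{s+j}{m_\alpha}\Bigr)+\mathrm{const}.
\]
With the value of $c_1$ from Theorem \ref{thmGeom}, equation \eqref{eqFinal} shows that, for a suitable $c$, the function $\Xi$ is a nonzero multiple of $e^{q_0}D$. Since $q_0$ is even, the theorem follows from Proposition \ref{propD}.
\end{proof}

The group $\PSL(2,\ZZ[e^{2\pi i/3}])$ has one cusp, with $m_\alpha=3$. For $\chi=1$ we have $k_{\alpha0}=1$ and $k_{\alpha1}=k_{\alpha2}=0$. This proves the corollary in the introduction.

\begin{rem}\label{remSign}
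The corollary can be checked against the trace formula of \cite{F1}. For $\Re s>0$, closing the contour in the lower half-plane gives
\[
\frac1{2\pi}\int_\RR\frac{2s}{s^2+w^2}\frac{\Gf'}{\Gf}(1+iw)\,dw=\frac{\Gf'}{\Gf}(1+s)
=\frac{\Gf'}{\Gf}(1-s)-\sum_{j\ge1}\Bigl(\frac1{s+j}+\frac1{s-j}\Bigr).
\]
In \cite[\S5.3]{F1} the last sum carries a plus sign. That would produce poles at $s=1,2,\dots$, where the integral is holomorphic. For the group above, the plus sign leads to the topological residue $\frac13-\frac23\cos(2\pi j/3)$ at $s=-j$, which is never an integer. The minus sign leads to $-\frac13-\frac23\cos(2\pi j/3)$. This equals $-1$ when $3\mid j$ and $0$ otherwise, in agreement with the factor $\Gf(s/3)$. The same sign affects the residues listed there for indices $1$ and $2$.
\end{rem}

\end{document}
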